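\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\title{Minimizers of the Wehrl entropy on polarized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Wehrl \cite{We} conjectured that coherent states minimize the entropy of the Husimi function. On $\mathbb C^n$ this was proved by Lieb \cite{Li}, and Carlen \cite{Car} showed that there are no other minimizers. The corresponding statement is now known for projective spaces \cite{LS1}, \cite{LS2}, for the disc and the ball \cite{Ku}, \cite{Ka}, and for all flag manifolds by a recent theorem of Zhang, which we quote from \cite{Re}. Quantitative versions are given in \cite{FNT}, \cite{NRT}, \cite{GO}. All these phase spaces are homogeneous. Coherent states, however, exist on every polarized K\"ahler manifold $(M,L)$ \cite{Ra}, \cite{CGR}, and Wehrl's question can be asked for every power $L^k$. The isoperimetric method gives bounds on general manifolds \cite{KNOT}, but to our knowledge the minimizers have not been described on any compact inhomogeneous one.

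Here we determine them asymptotically as $k\to\infty$, for an arbitrary smooth metric. The minimizers concentrate where the scalar curvature $\sigma$ is largest. They are coherent states squeezed by the $(2,0)$-part $\mathcal D\sigma$ of the Hessian of $\sigma$, and the squeezing lowers the entropy by $|\mathcal D\sigma|^2/(8k^4)$. Thus Wehrl's bound always holds up to $O(k^{-4})$, but in general it fails, already on $\mathbb P^1$. The leading obstruction vanishes identically exactly when the metric is extremal in the sense of Calabi \cite{Cal}.

\section{Statement of results}

Let $L$ be a holomorphic line bundle over a compact connected complex manifold $M$ of dimension $n$, with a smooth Hermitian metric $h$ of positive curvature. Writing locally $h=e^{-\varphi}$, we put
$$
g_{i\bar j}=\partial_i\partial_{\bar j}\varphi,\qquad
\omega=\frac{\sqrt{-1}}{2\pi}\,\partial\bar\partial\varphi,\qquad
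d\mu=\frac{\omega^n}{n!},\qquad
\Delta=g^{i\bar j}\partial_i\partial_{\bar j}.
$$
The scalar curvature is $\sigma=-\Delta\log\det g$. In a unitary frame, we write $\sigma_{ij}=\nabla_i\nabla_j\sigma$ and
$$
|\mathcal D\sigma|^2=\sum|\sigma_{ij}|^2,\qquad
|R|^2=\sum|R_{i\bar jl\bar m}|^2,\qquad
|\operatorname{Ric}|^2=\sum|R_{i\bar j}|^2.
$$
The metric is {\it extremal\/} if $\mathcal D\sigma\equiv0$.

Give $V_k=H^0(M,L^k)$ the inner product $\langle s,t\rangle=k^n\int_M(s,t)_{h^k}\,d\mu$, linear in $s$. For an orthonormal basis $\{s_i\}$, the Bergman function $B_k=\sum|s_i|^2_{h^k}$ has an asymptotic expansion $B_k\sim1+\sum_{j\ge1}b_jk^{-j}$ in $C^\infty(M)$ (\cite{Ti}, \cite{Cat}, \cite{Ze}). By Lu \cite{Lu},
\begin{equation}
b_1=\frac\sigma2,\qquad
b_2=\frac{\Delta\sigma}3+\frac{|R|^2-4|\operatorname{Ric}|^2+3\sigma^2}{24}.
\tag{2.1}
\end{equation}
We always take $k$ so large that $B_k>0$, and we put $d\nu_k=k^nB_k\,d\mu$.

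\medskip
{\em Definition $2.2$.} (a) A {\it state\/} is a unit vector of $V_k$. The {\it coherent state\/} $e_x$ at $x\in M$ is the state, unique up to a phase, orthogonal to all sections vanishing at $x$.

\smallskip\noindent
(b) The {\it Husimi function\/} and the {\it Wehrl entropy\/} of $s\in V_k$ are
$$
Q_s(y)=|\langle s,e_y\rangle|^2=\frac{|s(y)|^2_{h^k}}{B_k(y)},\qquad
S_k(s)=-\int_MQ_s\log Q_s\;d\nu_k .
$$
Note that $0\le Q_s\le\|s\|^2$ and $\int_MQ_s\,d\nu_k=\|s\|^2$.

\smallskip\noindent
(c) A state $s$ is {\it centred at\/} $x$ if $Q_s$ attains its maximum at $x$. Its distance from the coherent states is measured by $d(s)=(1-\max Q_s)^{1/2}$.

\medskip
The state $e_x$ is centred at $x$. We shall compare the two functions
$$
E_k(x)=S_k(e_x),\qquad
W_k(x)=\min\{\,S_k(s)\,;\ s\text{ is a state centred at }x\,\}.
$$
The least entropy of a state is $S_k^{\min}=\min_MW_k$. By the concavity of $-t\log t$, allowing mixed states does not lower this minimum.

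Let $N'$ be a large integer. At each $x\in M$ we choose Bochner coordinates $z$, defined for $|z|\le r_0$, and a holomorphic frame of $L$, such that
\begin{equation}
\varphi=|z|^2+\sum_{a,b\ge2,\ a+b<N'}P_{ab}(z,\bar z)+O(|z|^{N'}),
\qquad \varphi\ge|z|^2/2,
\tag{2.3}
\end{equation}
where $P_{ab}$ has bidegree $(a,b)$. This can be done with bounds uniform in $x$. The frame identifies local sections of $L^k$ with functions, and we fix the phase of $e_x$ by $e_x(0)>0$. Put
$$
q_x(w)=\frac14\sum_{i,j}\sigma_{ij}(x)\,w_iw_j,\qquad w\in\mathbb C^n.
$$
Let $p_x\in V_k$ be a peak section with profile $q_x$. By this we mean that $p_x$ vanishes to second order at $x$ and differs from $\chi(z)\,q_x(\sqrt k\,z)$ by $O(k^{-\infty})$ in the sup norm, where $\chi$ is a fixed cut-off function equal to $1$ near $0$ (see Section 4).

\medskip
{\bf Theorem A.} {\em The following hold as $k\to\infty$, uniformly in $x\in M$.
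\begin{enumerate}
\item[(1)] There is an asymptotic expansion $E_k\sim n-\sum_{j\ge1}c_jk^{-j}$, with
$$
c_1=\frac\sigma2,\qquad c_2=\frac{\Delta\sigma}6+\frac{|R|^2-4|\operatorname{Ric}|^2}{12}.
$$
\item[(2)] We have
$$
W_k(x)=E_k(x)-\frac{|\mathcal D\sigma|^2(x)}{8k^4}+o(k^{-4}).
$$
\item[(3)] Every state $s$ centred at $x$ with $S_k(s)=W_k(x)$ satisfies, up to a phase, $\|s-e_x-k^{-2}p_x\|=o(k^{-2})$.
\item[(4)] There are constants $c,C>0$ such that, for large $k$, every state $s$ centred at $x$ satisfies
$$
S_k(s)\ge E_k(x)+c\,d(s)^2-Ck^{-4}.
$$
\end{enumerate}}

\medskip
In particular, $\omega$ is extremal if and only if $E_k-W_k=o(k^{-4})$ on $M$.

\medskip
{\bf Corollary 2.4.} {\em Let $\Sigma$ be the set where $\sigma$ attains its maximum. Then the centres of the minimizers of $S_k$ accumulate only on $\Sigma$, and
$$
S_k^{\min}=\min_ME_k+O(k^{-4})
=n-\frac{\max_M\sigma}{2k}-\frac{\max_\Sigma c_2}{k^2}+o(k^{-2}).
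$$}

The mean value of $\sigma$ depends only on $(M,L)$. It is therefore a lower bound for $\lim2k\,(n-S_k^{\min})$, attained exactly by the metrics of constant scalar curvature. Moreover, Lieb's bound $S_k^{\min}\ge n$ holds for large $k$ if $\sigma<0$ everywhere. It fails for large $k$ if $\omega$ is Ricci-flat but not flat, since then $c_2=|R|^2/12$.

We next ask when the coherent states are exact minimizers.

\medskip
{\bf Theorem B.} {\em There are $k_0$ and $c>0$, depending only on $(M,L,h)$, with the following properties.
\begin{enumerate}
\item[(1)] If $\mathcal D\sigma$ has no zero on $\Sigma$, then for $k\ge k_0$ no coherent state minimizes $S_k$.
\item[(2)] If all coherent states minimize $S_k$ for infinitely many $k$, then every coefficient $b_j$ is constant.
\item[(3)] If $k\ge k_0$ and $B_{jk}$ is constant for all $j\ge1$, then $E_k$ is constant and $S_k(s)\ge E_k+c\,d(s)^2$ for all states $s$. Hence the minimizers are exactly the coherent states.
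\end{enumerate}}

\medskip
The proofs combine concentration-compactness \cite{Lio} with a second variation, in the manner of Bianchi and Egnell \cite{BE}; for such an argument in the homogeneous case, see \cite{NRT}. Part (1) of Theorem A is a Laplace expansion of the kind studied in \cite{En}, and its first correction has a Riemannian counterpart for logarithmic Sobolev functionals \cite{Ch}. The main new point is Proposition 4.7, which identifies the first variation of the entropy, transverse to the coherent states, with $\mathcal D\sigma$.

\section{A concentration criterion}

In the coordinates (2.3), put $w=\sqrt k\,z$. For $s\in V_k$, let $F_s(w)$ be the holomorphic function representing $s$. Let $d\lambda$ be Lebesgue measure, and put $d\gamma=\pi^{-n}e^{-|w|^2}d\lambda(w)$. Then
$$
Q_s=\frac{|F_s|^2e^{-k\varphi}}{B_k},\qquad
Q_s\,d\nu_k=|F_s|^2J_k\,d\gamma,\qquad
J_k:=e^{|w|^2-k\varphi}\det g .
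$$
Let $\mathcal F$ be the space of entire functions in $L^2(d\gamma)$, with inner product $\langle\ ,\ \rangle_\gamma$. Every $F\in\mathcal F$ satisfies $Q_F:=|F|^2e^{-|w|^2}\le\|F\|_\gamma^2$.

Consider a sequence $k\to\infty$, points $x_k\in M$, and sections $s_k\in V_k$ with $\|s_k\|\le1$. Since $Q_{s_k}\le1$, the functions $F_{s_k}$ formed at $x_k$ are locally bounded. Along a subsequence, we thus have
\begin{equation}
F_{s_k}\to F,\qquad Q_{s_k}\to Q_F,\qquad d\nu_k\to\pi^{-n}d\lambda
\qquad\text{in }C^\infty_{\rm loc}(\mathbb C^n),
\tag{3.1}
\end{equation}
for some $F\in\mathcal F$ with $\|F\|_\gamma\le1$.

Put $S(F)=-\pi^{-n}\int Q_F\log Q_F\,d\lambda$. The theorem of Lieb \cite{Li} and Carlen \cite{Car} states that $S(F)\ge n$ when $\|F\|_\gamma=1$, with equality only if $Q_F=e^{-|w-a|^2}$ for some $a\in\mathbb C^n$. By homogeneity,
\begin{equation}
S(F)\ge m\,(n-\log m),\qquad m=\|F\|_\gamma^2>0 .
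\tag{3.2}
\end{equation}

\medskip
{\bf Theorem 3.3.} {\em For every $\varepsilon>0$ there is $\eta>0$ such that, for all large $k$, every state $s\in V_k$ with $S_k(s)\le n+\eta$ satisfies $d(s)\le\varepsilon$.}

\medskip
Proof. Otherwise there are states $s_k$, for a sequence $k\to\infty$, with $d(s_k)>\varepsilon$ and $\limsup S_k(s_k)\le n$. Put $\theta=e^{-n-1}$.

\smallskip\noindent
{\em Step\/ $1$}: Suppose that, along some subsequence, we have points $x_k^1,\dots,x_k^l$ with
$$
Q_{s_k}(x_k^j)\ge\theta,\qquad
\sqrt k\,\operatorname{dist}(x_k^i,x_k^j)\to\infty\quad(i\ne j).
$$
Applying (3.1) at each of them gives limits $F_1,\dots,F_l$. Their masses $m_j=\|F_j\|^2_\gamma$ satisfy $m_j\ge|F_j(0)|^2\ge\theta$. For fixed $T$, the balls $\{|w|\le T\}$ about these points are eventually disjoint, so $\sum m_j\le1$. Hence $l\le1/\theta$, and we may choose the subsequence and the points so that $l\ge0$ is maximal.

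Let $U_k(T)$ be the union of these balls. For some $T_0$ and all large $k$, we have $Q_{s_k}<\theta$ outside $U_k(T_0)$. Indeed, we could otherwise add one more point along a further subsequence.

\smallskip\noindent
{\em Step\/ $2$}: For $T\ge T_0$, it follows that
$$
S_k(s_k)\ge-\int_{U_k(T)}Q_{s_k}\log Q_{s_k}\,d\nu_k
+(n+1)\Big(1-\int_{U_k(T)}Q_{s_k}\,d\nu_k\Big).
$$
Let $k\to\infty$ and then $T\to\infty$. By monotone convergence and (3.2),
$$
n\ \ge\ \sum_jS(F_j)+(n+1)\Big(1-\sum_jm_j\Big)
\ \ge\ n-\sum_jm_j\log m_j+\Big(1-\sum_jm_j\Big).
$$
This forces $l=1$, $m_1=1$ and $S(F_1)=n$. By the case of equality, $Q_{F_1}$ takes the value $1$. Then $\max Q_{s_k}\to1$ by (3.1), contradicting $d(s_k)>\varepsilon$. \qed

\section{The coherent states}

Fix $r\ge5$, and call a quantity {\it negligible\/} if it is $O(k^{-r})$ uniformly in $x$. We take $A$ large in terms of $r$ and $n$, then $N$ large in terms of $A$, and finally $N'$ large in terms of $N$. The {\it holomorphic part\/} of a Taylor series is obtained by setting $\bar z=0$. Let $\beta_k(z)$ be the holomorphic part of the Taylor polynomial of order $N'$ at $x$ of $1+\sum_{1\le j<N}b_jk^{-j}$.

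We use the following description of the Bergman kernel $K_k(z,\bar\zeta)=\sum s_i(z)\overline{s_i(\zeta)}$ (see \cite{BBS}, \cite{MM}). Up to an error $O(k^{-N})$ in the pointwise norm, it vanishes outside a small neighbourhood of the diagonal, and in that neighbourhood it equals
$$
e^{k\psi(z,\bar\zeta)}\Big(1+\sum_{1\le j<N}b_j(z,\bar\zeta)k^{-j}\Big).
$$
Here $\psi$ and $b_j(z,\bar\zeta)$ are almost holomorphic extensions of $\varphi$ and $b_j$. Now $K_k(\cdot,0)=B_k(x)^{1/2}e_x$, and $\psi(z,0)=O(|z|^{N'})$ by (2.3). Hence, for $r_0$ small,
\begin{equation}
\big|B_k(x)^{1/2}e_x(z)-\beta_k(z)\big|\,e^{-k\varphi/2}=O(k^{-N}),\qquad|z|\le r_0,
\tag{4.1}
\end{equation}
and $|e_x|_{h^k}=O(k^{-N})$ on the rest of $M$. In particular, for each fixed $T>0$,
\begin{equation}
Q_{e_x}\le e^{-T^2/2}+o(1)\qquad\text{on }M\setminus\{|w|\le T\}.
\tag{4.2}
\end{equation}

Put $\Omega_k=\{|w|^2\le A\log k\}$. Outside $\Omega_k$ we have $Q_{e_x}=O(k^{-A/2})$, while $\nu_k(M)=O(k^n)$. Therefore
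\begin{equation}
\int_{M\setminus\Omega_k}Q_{e_x}\,(1+\log^2Q_{e_x})\,d\nu_k=O(k^{-2r}).
\tag{4.3}
\end{equation}
On $\Omega_k$ we have $k\varphi=|w|^2+o(1)$. So (4.1) gives there, up to negligible errors,
\begin{equation}
F_{e_x}=B_k(x)^{-1/2}\beta_k,\qquad
-\log Q_{e_x}=k\varphi+\kappa_k,
\tag{4.4}
\end{equation}
where $\kappa_k=\log B_k(z)+\log B_k(x)-\log|\beta_k|^2$. Taking holomorphic parts commutes with taking logarithms. Thus, up to a negligible error, $\kappa_k$ consists of those terms of the Taylor expansion of $\log B_k$ which involve both $z$ and $\bar z$.

We write $O^*(k^{-a})$ for a function on $\Omega_k$ bounded by $Ck^{-a}(1+|w|)^C$, with $C$ independent of $k$ and $x$. By Taylor's formula, $k\varphi$, $J_k$, $\beta_k$ and $\kappa_k$ have expansions in powers of $k^{-1/2}$ with remainders of this type. The coefficient of $k^{-j/2}$ is a polynomial in $(w,\bar w)$ of the parity of $j$. Odd polynomials have Gaussian integral zero, and $r$ is arbitrary. Hence $E_k$ has a uniform asymptotic expansion $n-\sum c_jk^{-j}$ in integral powers of $k$.

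\medskip
{\bf Proposition 4.5.} {\em The coefficients $c_1$ and $c_2$ are as in Theorem A. If $b_1,\dots,b_{j-1}$ are constant, then $c_j-jb_j$ is constant.}

\medskip
Proof. Suppose that $b_1,\dots,b_{j-1}$ are constant, which is no condition for $j=1$, and take $r\ge j+2$. Then
\begin{align*}
|\beta_k|^2/B_k(x)&=B_k(x)+2\operatorname{Re}H_k+O^*(k^{-j-3/2}),\\
\kappa_k&=k^{-j-1}\sum_{i,l}(b_j)_{i\bar l}(x)\,w_i\bar w_l+O^*(k^{-j-3/2}),
\end{align*}
where $H_k=O^*(k^{-j-1/2})$ is a holomorphic polynomial without constant term. It has integral zero against every radial function. Moreover $J_k=1+O^*(k^{-1})$ and $k\varphi=|w|^2+O^*(k^{-1})$.

Put $Z(t)=t^n\int_{|z|<r_0}e^{-t\varphi}d\mu$, so that $t^n\int_{|z|<r_0}t\varphi\,e^{-t\varphi}d\mu=nZ-tZ'$. Both integrals have expansions in $1/t$, so the expansion of $Z$ may be differentiated term by term. From $\|e_x\|=1$, (4.3) and (4.4), we obtain
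\begin{align*}
1&=B_k(x)Z(k)+O(k^{-j-3/2}),\\
E_k(x)&=B_k(x)\{nZ(k)-kZ'(k)\}+k^{-j-1}\Delta b_j(x)+O(k^{-j-3/2}).
\end{align*}
By the first line, the expansions of $\log Z(k)$ and $-\log B_k(x)$ agree through order $k^{-j-1}$. The second line then becomes
\begin{equation}
E_k=n+k\frac{\partial}{\partial k}\log B_k+k^{-j-1}\Delta b_j+O(k^{-j-2}),
\tag{4.6}
\end{equation}
where the derivative acts on the asymptotic series. Comparing the coefficients of $k^{-j}$ shows that $c_j-jb_j$ is constant. For $j=1$ we get $c_1=b_1$ and $c_2=2b_2-b_1^2-\Delta b_1$, and (2.1) gives the stated values. \qed

\medskip
Let $V_k(x)$ be the space of sections vanishing at $x$ together with their first derivatives. It is orthogonal to $e_x$.

The section $p_x\in V_k(x)$ is obtained by Tian's construction \cite{Ti}. For a holomorphic polynomial $q$, the form $\bar\partial\{\chi(z)q(\sqrt kz)\}$ has exponentially small norm. By H\"ormander's estimate, an exponentially small correction in $L^2$ makes $\chi\,q(\sqrt kz)$ holomorphic. By the mean value inequality, the correction is also $O(k^{-\infty})$ pointwise. We apply this to $q_x$, and remove the remaining $1$-jet at $x$ by subtracting $O(k^{-\infty})$-multiples of the sections obtained from $1,w_1,\dots,w_n$.

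The first variation of the entropy at $e_x$ in the direction $\delta\in V_k(x)$ is $2\operatorname{Re}\Lambda_x(\delta)$, where
$$
\Lambda_x(\delta):=-k^n\int_M(\delta,e_x)_{h^k}\log Q_{e_x}\,d\mu .
$$

\medskip
{\bf Proposition 4.7.} {\em Uniformly in $x\in M$ and $\delta\in V_k(x)$,
$$
\Lambda_x(\delta)=-k^{-2}\langle\delta,p_x\rangle+O(k^{-5/2})\|\delta\|,
\qquad
\|p_x\|^2=\tfrac18|\mathcal D\sigma|^2(x)+O(k^{-1}).
$$}

Proof. We may assume $\|\delta\|=1$. Then $\int_{\Omega_k}|F_\delta|^2d\gamma\le2$ for large $k$. Let $f$ be the quadratic part of the Taylor series of $F_\delta$.

\smallskip\noindent
{\em Step\/ $1$}: By (4.3), (4.4) and the Cauchy--Schwarz inequality, up to a negligible error,
$$
\Lambda_x(\delta)=B_k(x)^{-1/2}\int_{\Omega_k}F_\delta\;\bar\beta_k\,J_k\,(k\varphi+\kappa_k)\,d\gamma .
$$
Assign to $w^\alpha\bar w^\beta$ the {\it weight\/} $|\alpha|-|\beta|$. All terms of $F_\delta$ have weight at least $2$. Since $\Omega_k$ is a ball, the terms of $\bar\beta_kJ_k(k\varphi+\kappa_k)$ of weight at least $-1$ contribute nothing, and those of weight $-2$ pair only with $f$.

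Put $\Delta_0=\sum\partial^2/\partial w_i\partial\bar w_i$, and let $\tau=2\bar q_x$ be the $(0,2)$-part of the Taylor series of $\sigma$. Modulo $O^*(k^{-5/2})$, we have
\begin{align*}
k\varphi&\equiv|w|^2+k^{-1}P_{22}+k^{-3/2}(P_{32}+P_{23})+k^{-2}(P_{42}+P_{33}+P_{24}),\\
\det g&\equiv1+k^{-1}\Delta_0P_{22}+k^{-3/2}\Delta_0(P_{32}+P_{23})
+k^{-2}\{\Delta_0(P_{42}+P_{24})+D\},\\
\bar\beta_k&\equiv B_k(x)+\tfrac12k^{-3/2}\textstyle\sum_i\sigma_{\bar i}\,\bar w_i+\tfrac12k^{-2}\tau,\\
\kappa_k&\equiv\tfrac12k^{-2}\textstyle\sum_{i,j}\sigma_{i\bar j}\,w_i\bar w_j,
\end{align*}
where $D$ has bidegree $(2,2)$. There are no terms of order $k^{-1/2}$. Those of order $k^{-1}$ have weight $0$, and those of order $k^{-3/2}$ have weight $\pm1$. So, with $P=P_{24}$, the only term of weight less than $-1$ in the product, through order $k^{-2}$, is $k^{-2}\Theta$, where
$$
\Theta=|w|^2\big(-P+\Delta_0P+\tfrac12\tau\big)+P .
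$$
Writing $[H]=\int_{\mathbb C^n}fH\,d\gamma$, we conclude that $\Lambda_x(\delta)=k^{-2}[\Theta]+O(k^{-5/2})$.

\smallskip\noindent
{\em Step\/ $2$}: In the Taylor expansion given by (2.3), each term of $g_{i\bar j}-\delta_{ij}$ has degree at least $1$ in $z$. Hence $\log\det g$ differs from $\sum_i(g_{i\bar i}-1)$ by terms of degree at least $2$ in $z$. Setting $z=0$ in the Taylor series of $\sigma=-\Delta\log\det g$, we find
$$
\tau=-\Delta_0^2P .
$$
If $H$ has bidegree $(a,a+2)$, then homogeneity and integration by parts in $\bar w$ give, respectively,
$$
[\,|w|^2H\,]=(n+a+2)[H],\qquad[\Delta_0H]=a\,[H].
$$
Thus $[\Delta_0P]=2[P]$ and $[\tau]=-2[P]$. It follows that
$$
[\Theta]=\{-(n+4)+2(n+3)-(n+2)+1\}[P]=[P]=-\tfrac12[\tau]=-\langle f,q_x\rangle_\gamma .
$$
Finally, $J_k=1+O^*(k^{-1})$ gives $\langle\delta,p_x\rangle=\langle f,q_x\rangle_\gamma+O(k^{-1})$ and $\|p_x\|^2=\|q_x\|^2_\gamma+O(k^{-1})$. Since $\|q_x\|_\gamma^2=\frac18\sum|\sigma_{ij}|^2$, both assertions follow. \qed

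\section{Proof of Theorem A}

Part (1) was proved in Section 4. For $\delta\in V_k(x)$, put
$$
\varepsilon=\|\delta\|,\qquad s_\delta=(1+\varepsilon^2)^{-1/2}(e_x+\delta).
$$
Up to a phase, every state $s$ centred at $x$ has this form. Indeed, $s(x)\ne0$, so $s$ is a multiple of $e_x+\delta$ with $\delta(x)=0$. Near $x$ we then have
\begin{equation}
Q_s=(1+\|\delta\|^2)^{-1}\,|1+\delta/e_x|^2\,Q_{e_x}.
\tag{5.1}
\end{equation}
As $x$ is a critical point of $Q_{e_x}$, it is a critical point of $Q_s$ if and only if $\delta\in V_k(x)$. For $s$ centred at $x$, (5.1) also gives $d(s)^2=\varepsilon^2/(1+\varepsilon^2)$.

In what follows, $x=x_k$ is allowed to vary arbitrarily with $k$. This yields the asserted uniformity.

\medskip\noindent
{\em Step\/ $1$}: We first isolate the second variation. Put $G(u)=-|u|^2\log|u|^2$ for $u\in\mathbb C$, and define a continuous function on $\mathbb C^2$ by
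$$
\rho(u,v)=G(u+v)-G(u)+2\operatorname{Re}(v\bar u)(\log|u|^2+1).
$$
For $u\ne0$ we have
$$
\rho(u,v)=-|v|^2\log|u|^2-|u|^2\,\Gamma(v/u),\qquad
\Gamma(\xi):=|1+\xi|^2\log|1+\xi|^2-2\operatorname{Re}\xi,
$$
and
\begin{equation}
\Gamma(\xi)=2|\xi|^2+\operatorname{Re}(\xi^2)+O(|\xi|^3)\qquad\text{as }\xi\to0 .
\tag{5.2}
\end{equation}
Treating $|\xi|\le1$ and $|\xi|\ge1$ separately, we see that $\Gamma(\xi)\le|\xi|^2(C_0+\log_+|\xi|^2)$ for an absolute constant $C_0$. Hence
\begin{equation}
\rho(u,v)\ge-|v|^2\big\{\log\max(|u|^2,|v|^2)+C_0\big\}.
\tag{5.3}
\end{equation}

Now let $u$ and $v$ be the values of $B_k^{-1/2}e_x$ and $B_k^{-1/2}\delta$ in a unit frame of $L^k$, and put $I(\delta)=\int_M\rho(u,v)\,d\nu_k$. Since $\delta\perp e_x$, we have $S_k(e_x+\delta)=E_k(x)+2\operatorname{Re}\Lambda_x(\delta)+I(\delta)$. After normalization this becomes
\begin{equation}
S_k(s_\delta)-E_k(x)
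=\frac{2\operatorname{Re}\Lambda_x(\delta)+I(\delta)-\varepsilon^2E_k(x)}{1+\varepsilon^2}
+\log(1+\varepsilon^2).
\tag{5.4}
\end{equation}

\medskip\noindent
{\em Step\/ $2$}: We claim that, along any sequence with $k\to\infty$ and $0<\varepsilon\to0$,
\begin{equation}
\liminf\ \varepsilon^{-2}I(\delta)\ge n .
\tag{5.5}
\end{equation}
Pass to a subsequence which realizes the lower limit and along which $F_\delta/\varepsilon$ converges to some $F\in\mathcal F$ as in (3.1). Then $F=\sum_{m\ge2}F^{(m)}$, with $F^{(m)}$ homogeneous of degree $m$.

Fix a large $T$. On $\{|w|\le T\}$ we have $|u|^2\to e^{-|w|^2}$ and $v/(\varepsilon u)\to F$ uniformly. So (5.2) gives there
$$
\varepsilon^{-2}\rho(u,v)\,d\nu_k\ \longrightarrow\
\big\{|F|^2(|w|^2-2)-\operatorname{Re}(F^2)\big\}\,d\gamma .
$$
The last term has integral zero over the ball, because $F(0)=0$. On the rest of $M$ we use (5.3), (4.2) and $|v|^2\le\varepsilon^2$. If $T$ is large enough, they give $\rho(u,v)\ge n|v|^2$ for large $k$. Since $\int_M|v|^2d\nu_k=\varepsilon^2$, we obtain
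$$
\liminf\ \varepsilon^{-2}I(\delta)\ge n+\int_{|w|\le T}|F|^2\,(|w|^2-2-n)\,d\gamma .
$$
As $T\to\infty$, the integral tends to $\sum_{m\ge2}(m-2)\|F^{(m)}\|_\gamma^2\in[0,\infty]$. This proves (5.5).

Since $E_k\to n$, it follows from (5.4) and (5.5) that
\begin{equation}
S_k(s_\delta)-E_k(x)\ge(1-o(1))\,\varepsilon^2+\frac{2\operatorname{Re}\Lambda_x(\delta)}{1+\varepsilon^2}
\tag{5.6}
\end{equation}
as $k\to\infty$ and $\varepsilon\to0$. By Proposition 4.7, the last term equals $-2k^{-2}\operatorname{Re}\langle\delta,p_x\rangle+o(\varepsilon^2+k^{-4})$. We complete the square and use $\varepsilon^2\le2\|\delta-k^{-2}p_x\|^2+O(k^{-4})$. The result is
\begin{equation}
S_k(s_\delta)-E_k(x)\ge(1-o(1))\,\|\delta-k^{-2}p_x\|^2-k^{-4}\|p_x\|^2-o(k^{-4}).
\tag{5.7}
\end{equation}

\medskip\noindent
{\em Step\/ $3$}: We show that this bound is attained by $\delta=k^{-2}p_x$. Write $s^*$ for the corresponding state $s_\delta$.

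Outside $\Omega_k$, both $|u|^2$ and $|v|^2$ are $O(k^{-A/4})$, and $|\rho(u,v)|\le C(|u|+|v|)$. So this region contributes negligibly to $I(\delta)$. On $\Omega_k$ we have, uniformly,
$$
-\log|u|^2=|w|^2+o(1),\qquad v/u=k^{-2}(q_x+o(1))=O(k^{-2}\log k).
$$
Thus (5.2) applies on all of $\Omega_k$, and
$$
k^4I(\delta)=\int_{\mathbb C^n}|q_x|^2(|w|^2-2)\,d\gamma+o(1)=n\|p_x\|^2+o(1).
$$
By (5.4) and Proposition 4.7,
\begin{equation}
S_k(s^*)=E_k(x)-k^{-4}\|p_x\|^2+o(k^{-4}).
\tag{5.8}
\end{equation}

Moreover, $s^*$ is centred at $x$ for large $k$. Indeed, $x$ is a critical point of $Q_{s^*}$ by (5.1). Since $Q_{s^*}\to e^{-|w|^2}$ in $C^2_{\rm loc}$, the function $Q_{s^*}$ is strictly concave on $\{|w|\le1/2\}$, and $Q_{s^*}(x)\to1$. Outside this ball, $Q_{s^*}\le e^{-1/8}+o(1)$ by (4.2).

\medskip\noindent
{\em Step\/ $4$}: Let $s_\delta$ be a state centred at $x$ which attains $W_k(x)$. By Step 3, its entropy is at most $S_k(s^*)=n+o(1)$. Theorem 3.3 then gives $\varepsilon\to0$, so (5.7) applies. Comparing it with (5.8), we find
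$$
W_k(x)=E_k(x)-k^{-4}\|p_x\|^2+o(k^{-4}),\qquad\|\delta-k^{-2}p_x\|=o(k^{-2}).
$$
With the value of $\|p_x\|^2$ from Proposition 4.7, this proves (2) and (3).

By (5.6), there is $\varepsilon_0\in(0,1)$ such that, for all large $k$ and all $\varepsilon\le\varepsilon_0$,
\begin{equation}
S_k(s_\delta)-E_k(x)\ge\varepsilon^2/2-2|\Lambda_x(\delta)| .
\tag{5.9}
\end{equation}
Since $|\Lambda_x(\delta)|=O(k^{-2})\,\varepsilon$, the right-hand side is at least $\varepsilon^2/4-Ck^{-4}$. If $s_\delta$ is centred at $x$ and $\varepsilon>\varepsilon_0$, then $d(s_\delta)>\varepsilon_0/2$. In this case Theorem 3.3 gives a fixed $\eta>0$ with
\begin{equation}
S_k(s_\delta)>n+\eta\ge E_k(x)+\eta/2
\tag{5.10}
\end{equation}
for large $k$. As $d(s_\delta)\le\min(\varepsilon,1)$, part (4) follows with $c=\min(1/4,\eta/2)$. \qed

\medskip
Proof of Corollary 2.4. The first equality follows from Theorem A (2). Let $x_k$ be a centre of a minimizer. By Theorem A (1) and (2), the point $x_k$ maximizes $c_1+c_2/k$ up to $O(k^{-2})$. Hence $\sigma(x_k)\to\max\sigma$, so that $\limsup c_2(x_k)\le\max_\Sigma c_2$. Together with $\sigma(x_k)\le\max\sigma$, this gives the lower bound for $S_k^{\min}$. The upper bound is obtained by evaluating $E_k$ at a point of $\Sigma$ where $c_2|_\Sigma$ is largest. \qed

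\section{Proof of Theorem B}

Proof of (1). Suppose that $e_{x_k}$ minimizes $S_k$ along a sequence $k\to\infty$. Then $W_k(x_k)=E_k(x_k)$, so $|\mathcal D\sigma|(x_k)\to0$ by Theorem A (2). By Corollary 2.4, any limit point of $x_k$ is then a zero of $\mathcal D\sigma$ on $\Sigma$, contrary to the assumption.

\medskip
Proof of (2). The function $E_k$ is constant for infinitely many $k$. Hence every coefficient $c_j$ of its expansion is constant. By Proposition 4.5 and induction on $j$, every $b_j$ is constant.

\medskip
Proof of (3). The kernels $K_{jk}$ and $K_k^{\,j}$ are holomorphic sections of the same line bundle on $M\times\overline M$. By assumption, they differ by a constant factor on the diagonal, and therefore everywhere (cf. \cite{CGR}). Consequently $e_x^{\,j}$ is a multiple of the coherent state of $V_{jk}$ at $x$, and the Husimi function of that state is $Q_{e_x}^{\,j}$.

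As $\nu_{jk}$ is a constant multiple of $\mu$, all the moments $\int_MQ_{e_x}^{\,j}\,d\mu$ are independent of $x$. By the Weierstrass approximation theorem, so is $E_k(x)$.

Next let $\delta\in V_k(x)$. The section $\delta\,e_x^{\,j-1}\in V_{jk}$ vanishes at $x$, and so is orthogonal to $e_x^{\,j}$. Since $B_k$ is constant, this reads
$$
\int_M(\delta,e_x)_{h^k}\,Q_{e_x}^{\,j-1}\,d\mu=0,\qquad j=1,2,\dots.
$$
The powers of $Q_{e_x}$ may then be replaced by any continuous function of $Q_{e_x}$. We apply this to truncations of the logarithm. Since $t^{1/2}\log t$ is bounded on $(0,1]$, dominated convergence gives $\Lambda_x(\delta)=0$. The required inequality now follows from (5.9) and (5.10). \qed

\medskip
{\em Remark $6.1$.} The hypothesis of Theorem B (1) is satisfied by metrics arbitrarily close to the round metric on $\mathbb P^1$. Identify $\mathbb P^1$ with the unit sphere in $\mathbb R^3$, and put $f=X_1^2-X_3^2$. For the Fubini--Study metric $h_0$ on $\mathcal O(1)$ we have $\sigma=2$ and $\Delta f=-6f$. The scalar curvature of $h_0e^{tf}$ is therefore
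$$
2+t(\Delta^2f+2\Delta f)+O(t^2)=2+24\,tf+O(t^2)
$$
in $C^\infty$. The maxima of $f=1-X_2^2-2X_3^2$ are $(\pm1,0,0)$. There the Hessian of $f$ is not a multiple of the metric, so $\mathcal Df\ne0$. Hence, for each small $t>0$, no coherent state minimizes $S_k$ when $k$ is large. By Theorem A (2), the difference $\min E_k-S_k^{\min}$ is then of exact order $k^{-4}$.

\medskip
{\em Remark $6.2$.} The necessary condition in Theorem B (2) says that $B_k$ is constant up to $O(k^{-\infty})$, whereas the sufficient condition in (3) asks for exact constancy. We do not decide whether all coherent states can be exact minimizers in between. The hypothesis of (3) holds for invariant metrics on flag manifolds, where it gives stability with a constant independent of $k$. It is conjectured in \cite{ALZ} that it holds for no other metrics. Our proof makes no use of a group action.

\end{document}
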